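\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\S{{\mathcal S}}
\def\T{{\mathcal T}}
\def\Y{{\mathcal Y}}
\newcommand{\per}{{\rm per}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\Cone}{{\rm Cone}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Entropy of auto-equivalences and birational maps]{Entropy of auto-equivalences and birational maps: regularization and a Gromov--Yomdin type theorem}
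\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every birational self-map of a smooth projective variety is induced by an auto-equivalence of the derived category of a smooth projective orbifold. The entropy of any such auto-equivalence is at least the logarithm of the largest dynamical degree. After passing to iterates and normalizing, this value is approached simultaneously by the entropy and by the logarithm of the spectral radius on the numerical Grothendieck group.

We also extend the theorem of Kikuta--Takahashi from surjective endomorphisms to all dominant rational maps.
\end{abstract}
\maketitle

\section{Introduction}
For a surjective endomorphism $f$ of a smooth complex projective variety $X$, three numbers coincide: the topological entropy, the logarithm of the spectral radius on cohomology, and the categorical entropy in the sense of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}. The first equality is due to Gromov--Yomdin \cite{Gro,Yom} and the second to Kikuta--Takahashi \cite{KT}. For an endo-functor $F$ of a smooth proper category, Kikuta--Shiraishi--Takahashi \cite{KST} prove $h(F)\geq\log\rho(\N(F))$, where $\N(F)$ is the action on the numerical Grothendieck group. Equality holds for auto-equivalences of orbifold projective lines \cite{KST} and of abelian varieties \cite{Fan2,Yos}, but not in general \cite{Fan1}.

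Birational maps lie outside this picture. Their basic invariants are the dynamical degrees $\lambda_j(f)$, and we write $\lambda(f):=\max_j\lambda_j(f)$. In \cite{DHKK} it is proposed that the dynamical spectrum of birational maps studied by Blanc--Cantat \cite{BC} should be a part of a categorical one. The difficulty is that a birational map need not act by an auto-equivalence of $\D^b(X)$, and usually cannot be made regular by changing the model. Indeed, $\lambda(f)$ is an algebraic unit for an automorphism, whereas it equals $2$ for a quadratic H\'enon map and can be transcendental for a birational map of $\PP^3$ \cite{BDJK}.

This paper contains two results. The first concerns the functor $\Phi_f$ defined by a resolution of the graph of a rational map. Here $\delta$ is the complexity and $G$ is a split-generator of $\D^b(X)$.
\begin{thm*}[Theorem~\ref{main1}]
For each dominant rational self-map $f$ of $X$, we have
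\begin{equation}
\lim_{n\to\infty}\frac1n\log\delta(G,\Phi_{f^n}G)=\log\lambda(f).
\end{equation}
\end{thm*}
For regular maps one has $\Phi_{f^n}\cong\Phi_f^n$, and this is the theorem of \cite{KT}, stated for the push-forward. As in \cite{DHKK,KT}, we use a vanishing theorem. The additional step is to control the canonical sheaves of the graphs by Gromov's volume, whose growth is determined by Dinh--Sibony \cite{DS}.

The second and main result says that the obstruction to regularization disappears in categorical dynamics. A {\it categorical regularization} of a birational map $f$ consists of a smooth proper category $\T$, a fully faithful functor $\iota:\D^b(X)\to\T$ and an auto-equivalence $F$ of $\T$ with $F\iota(\O_x)\cong\iota(\O_{f(x)})$ for general $x\in X$.
\begin{thm*}[Theorem~\ref{main2}]
Every birational self-map $f$ of $X$ has a categorical regularization in which $\T$ is the derived category of a smooth projective orbifold. Every categorical regularization of $f$ satisfies $h(F)\geq\log\lambda(f)$. For each $\varepsilon>0$, some iterate $f^k$ has a categorical regularization on such an orbifold with
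\begin{equation}\label{eq-intro}
\log\lambda(f)-\varepsilon\leq\frac1k\log\rho(\N(F))\leq\frac1k h(F)\leq\log\lambda(f)+\varepsilon.
\end{equation}
If $X$ is a surface, then {\rm(\ref{eq-intro})} can be achieved with $k=1$ on a smooth proper category.
\end{thm*}
Thus $\log\lambda(f)$ is exactly the infimum of $h(F)/k$ over all $k\geq1$ and all categorical regularizations of $f^k$. Ouchi \cite{Ouc} goes in the opposite direction, producing automorphisms of moduli spaces from auto-equivalences of K3 surfaces.

Our construction combines several known tools: the gluing of dg categories \cite{Orl2}, a version for functors of the twists along exceptional cycles due to Broomhead--Pauksztello--Ploog \cite{BPP}, and the computation behind the braid relation of Seidel--Thomas \cite{ST}. The idea of keeping entropy small by composing a few twists with a rotation of large order is taken from Penner's pseudo-Anosov maps \cite{Pen}.

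We do not know whether the infimum is always attained, nor whether one can take $k=1$ in dimension at least three. The problem posed in \cite{KST} of characterizing the functors with $h(F)=\log\rho(\N(F))$ is not solved here.

\section{Preliminaries}
\subsection{Notations and terminologies}
The base field is $\CC$. A {\it smooth proper category} is the perfect derived category $\per(B)$ of a smooth proper dg algebra $B$. The bounded derived category of a smooth projective variety, or of a smooth projective orbifold \cite{BLS}, is of this form.

A {\it functor} between such categories always means one given by a perfect bimodule. For varieties these are the Fourier--Mukai functors. Morphisms of functors are taken at the level of bimodules, so that they have cones. A functor $\Psi:\A\to\B$ has a left adjoint $\Psi^L$ and a right adjoint $\Psi^R\cong\S_\A\Psi^L\S_\B^{-1}$, where $\S_\A$ and $\S_\B$ are the Serre functors. It induces a map $\N(\Psi)$ of numerical Grothendieck groups, which are free of finite rank. The spectral radius is denoted by $\rho$.

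We fix a smooth projective variety $X$ of dimension $d\geq1$ and a very ample divisor $H$, and write $\O(a):=\O_X(aH)$. Both $G:=\bigoplus_{a=1}^{d+1}\O(a)$ and its dual $G^*$ are split-generators of $\D^b(X)$ \cite{Orl1}. A statement holds for {\it general} $x$ if it holds for all closed points of a dense open subset of $X$.

\subsection{Complexity and entropy}
For a split-generator $G_\A$ of $\A$ and $E\in\A$, the {\it complexity} $\delta(G_\A,E)$ is the least number of shifts of $G_\A$ from which an object having $E$ as a direct summand can be built by extensions. Set $\delta'(E,E'):=\sum_i\dim\Hom(E,E'[i])$.

Fix a split-generator in each category. For $\Psi:\A\to\B$, set
\[
\|\Psi\|:=\delta(G_\B,\Psi G_\A).
\]
The {\it entropy} of an endo-functor $F$ is $h(F):=\lim_{n\to\infty}\frac1n\log\|F^n\|$. It does not depend on the split-generator.
\begin{lem}[Section~2 in \cite{DHKK}, Section~2 in \cite{KST}]\label{norm}
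We have the following:
\begin{enumerate}
\item The number $\|\Psi\|$ is invariant under shifts and subadditive in exact triangles, and $\|\Psi\Psi'\|\leq\|\Psi\|\,\|\Psi'\|$. In particular, $h(F)\leq\log\|F\|$.
\item For $E\in\A$ and $E'\in\B$, there exists $C>0$ with $\delta'(E',\Psi E)\leq C\|\Psi\|$ for all $\Psi:\A\to\B$. If $E$ and $E'$ are split-generators, then there also exists $C'>0$ with $\|\Psi\|\leq C'\delta'(E',\Psi E)$ for all $\Psi$.
\end{enumerate}
\end{lem}
\begin{thm}[Theorem~2.13 in \cite{KST}]\label{KST}
For each auto-equivalence $F$ of a non-zero smooth proper category, we have $h(F)\geq\log\rho(\N(F))$.
\end{thm}

\subsection{Dynamical degrees}
Let $f:X\dashrightarrow X$ be a dominant rational map. Choose a smooth projective variety $\Gamma$, a birational morphism $p:\Gamma\to X$ and a morphism $q:\Gamma\to X$ with $q=fp$. Set
\[
\deg_j(f):=(p^*H)^{d-j}\cdot(q^*H)^j\quad(0\leq j\leq d),\qquad \Phi_f:={\rm R}q_*{\rm L}p^*.
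\]
Neither depends on $\Gamma$, since ${\rm R}\pi_*\O=\O$ for a birational morphism $\pi$ of smooth projective varieties. We have $\Phi_f(\O_x)\cong\O_{f(x)}$ for general $x$.

Let $D_j$ and $D_j'$ be complete intersections of $d-j$ and of $j$ members of $|H|$, respectively. The projection formula gives
\begin{equation}\label{eq-deg}
\chi\bigl(X,\Phi_f(\O_{D_j})\otimes^{\rm L}\O_{D'_j}\bigr)=\deg_j(f).
\end{equation}

Let $Z_n\subset X^{n+1}$ be the closure of the set of points $(x,f(x),\dots,f^n(x))$ with $x$ general. Denote by $H_i$ the pull-back of $H$ from the $i$-th factor $(0\leq i\leq n)$, and set $A_n:=H_0+\dots+H_n$.
\begin{thm}[Dinh--Sibony \cite{DS}]\label{DS}
The dynamical degrees $\lambda_j(f):=\lim_n\deg_j(f^n)^{1/n}$ exist and are invariant under birational conjugacy. For $\lambda(f):=\max_j\lambda_j(f)$, we have
\begin{equation}
h_{\rm top}(f)\leq\limsup_{n\to\infty}\frac1n\log(A_n^d\cdot Z_n)=\log\lambda(f).
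\end{equation}
\end{thm}
Note that $\lambda(f^k)=\lambda(f)^k$ for $k\geq1$.

\section{Rational maps}
In this section, we prove the following
\begin{thm}\label{main1}
For each dominant rational self-map $f$ of $X$, we have
\begin{equation}
\lim_{n\to\infty}\frac1n\log\|\Phi_{f^n}\|=\log\lambda(f).
\end{equation}
\end{thm}

\subsection{Proof of Theorem~\ref{main1}: the lower bound}
It suffices to apply the next proposition to $f^n$ and $\Phi_{f^n}$.
\begin{prop}\label{lower}
There exists $C>0$, depending only on $(X,H)$, with the following property. If $f$ is a dominant rational self-map and $\Psi$ is an endo-functor of $\D^b(X)$ with $\Psi(\O_x)\cong\O_{f(x)}$ for general $x$, then $\deg_j(f)\leq C\|\Psi\|$ for all $j$.
\end{prop}
\begin{pf}
Let $\K\in\D^b(X\times X)$ be the kernel of $\Psi$. Its derived restriction to $\{x\}\times X$ is $\Psi(\O_x)$. Hence, for a small dense open set $U\subset X$, the support of $\K|_{U\times X}$ is the graph of $f|_U$.

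By Bertini's theorem on $\Gamma$, for general $D_j$ and $D'_j$ the product $D_j\times D'_j$ meets this graph in exactly $\deg_j(f)$ points. They are isolated points of the support of
\[
\K':=\K\otimes^{\rm L}(\O_{D_j}\boxtimes\O_{D'_j}).
\]
So each of them supports a non-zero direct summand of $\K'$, and such a summand has non-zero hypercohomology. The Koszul resolutions of $\O_{D_j}$ and $\O_{D'_j}$ give
\[
\deg_j(f)\leq\dim H^*(X\times X,\K')\leq2^d\max_{0\leq a,b\leq d}\delta'(\O(b),\Psi\O(-a)).
\]
We conclude by Lemma~\ref{norm}~(2).
\qed
\end{pf}

\subsection{Proof of Theorem~\ref{main1}: the upper bound}
We need a standard form of adjunction (cf.\ the appendix of \cite{EM}). We include a proof because the zero scheme below may have components of excess dimension.
\begin{lem}\label{adjunction}
Let $Z$ be an irreducible subvariety of codimension $r$ in a smooth variety $P$, and $\pi:Y\to Z$ a resolution of singularities. Suppose that a vector bundle $\E$ of rank $r$ on $P$ has a section whose zero scheme contains $Z$ and agrees with $Z$ at its generic point. Then there exists an injection $\pi_*\omega_Y\hookrightarrow(\omega_P\otimes\det\E)|_Z$.
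\end{lem}
\begin{pf}
Write the section locally as $(u_1,\dots,u_r)$. At the generic point of $Z$, adjunction gives an isomorphism between the two sheaves,
\[
\eta\mapsto\eta\wedge du_1\wedge\dots\wedge du_r.
\]
Since $\pi_*\omega_Y$ is torsion-free, it suffices to show that this expression is regular for each local section $\eta$ of $\pi_*\omega_Y$.

We may assume that $P$ is affine. Choose a finite dimensional vector space $I_0$ which generates the ideal of $Z$ and contains all $u_i$. The expression makes sense for any $r$-tuple in $I_0$ and is multilinear in it. Hence it suffices to treat a general $r$-tuple. Such a tuple defines a complete intersection $Z'\supset Z$ of codimension $r$ which agrees with $Z$ at its generic point. The expression is then, up to sign, the image of $\eta$ under
\[
\pi_*\omega_Y\longrightarrow\omega_{Z'}\cong\omega_P|_{Z'}\longrightarrow\omega_P|_Z,
\]
where the first map is the trace of the proper morphism $Y\to Z'$. So it is regular.
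\qed
\end{pf}

Choose $e>0$ and $d$ sections of $\O(e)\boxtimes\O(e)$ which vanish on $Z_1$ and generate its ideal at the generic point. Their pull-backs to $X^{n+1}$ form a section of
\[
\E:=\bigoplus_{i=0}^{n-1}\O(eH_i+eH_{i+1})^{\oplus d}.
\]
Since $f$ is dominant, each projection to two consecutive factors sends the generic point of $Z_n$ to that of $Z_1$. Near this point the zero scheme is therefore defined by $x_{i+1}=f(x_i)$ $(0\leq i<n)$. Thus Lemma~\ref{adjunction} applies to a projective resolution $\pi:Y\to Z_n$.

Choose $e'\geq0$ such that $e'H-K_X$ is linearly equivalent to an effective divisor. As $Z_n$ dominates every factor, we obtain an injection
\[
\pi_*\omega_Y\hookrightarrow\O_{Z_n}((e'+2de)A_n).
\]
Set $e'':=e'+2de+d+1$, which is independent of $n$.

We may compute $\Phi_{f^n}$ by using $Y$. For $n\geq1$ and $1\leq a,b\leq d+1$, the divisor $aH_0+bH_n$ is nef and big on $Y$. The Kawamata--Viehweg vanishing theorem and the Serre duality yield
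\begin{eqnarray*}
\delta'(\O(b),\Phi_{f^n}\O(-a))&=&\dim H^*(Y,\O_Y(-aH_0-bH_n))\\
&=&h^0(Y,\omega_Y(aH_0+bH_n))\\
&\leq&h^0(Y,\O_Y(e''A_n))\ \leq\ (e'')^d(A_n^d\cdot Z_n)+d.
\end{eqnarray*}
The last inequality holds because $e''A_n$ is base point free and big on $Y$, and a non-degenerate projective variety has degree greater than its codimension.

By summing over $a$ and $b$ and applying Lemma~\ref{norm}~(2) to $G$ and $G^*$, we get $\|\Phi_{f^n}\|\leq C(A_n^d\cdot Z_n)$ with $C$ independent of $n$. Theorem~\ref{DS} now completes the proof of Theorem~\ref{main1}.
\qed

\section{Birational maps}
From now on, $f$ is a birational self-map of $X$.
\begin{defn}
A {\it categorical regularization} of $f$ is a triple $(\T,\iota,F)$ of a smooth proper category $\T$, a fully faithful functor $\iota:\D^b(X)\to\T$ and an auto-equivalence $F$ of $\T$ such that
\begin{equation}
F\iota(\O_x)\cong\iota(\O_{f(x)})\quad\text{for general }x\in X.
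\end{equation}
It is called an {\it orbifold regularization} if $\T=\D^b(\Y)$ for a smooth projective orbifold $\Y$.
\end{defn}
\begin{rem}
The objects $E\in\T$ with $\delta'(E,\iota\O_x)=0$ for general $x$ form an $F$-invariant thick subcategory. They are the objects for which $\iota^LE$ vanishes at the generic point of $X$. Hence $F$ descends to the Verdier quotient, which is the derived category of the function field $\CC(X)$.
\end{rem}
\begin{thm}\label{main2}
Let $f$ be a birational self-map of $X$ and $\varepsilon>0$.
\begin{enumerate}
\item There exists an orbifold regularization of $f$.
\item Every categorical regularization of $f$ satisfies $h(F)\geq\log\lambda(f)$. In particular, $h(F)\geq h_{\rm top}(f)$.
\item There exist $k\geq1$ and an orbifold regularization of $f^k$ with
\begin{equation}\label{eq-main}
\log\lambda(f)-\varepsilon\leq\frac1k\log\rho(\N(F))\leq\frac1kh(F)\leq\log\lambda(f)+\varepsilon.
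\end{equation}
\item If $d=2$, then there exists a categorical regularization of $f$ satisfying {\rm(\ref{eq-main})} with $k=1$.
\end{enumerate}
\end{thm}

We call an endo-functor $M$ of $\D^b(X)$ a {\it lift} of $f$ if
\[
M(\O_x)\cong\O_{f(x)}\quad\text{and}\quad M^L(\O_{f(x)})\cong\O_x\quad\text{for general }x.
\]
For example, $\Phi_f$ is a lift, since $p$ and $q$ are both birational. No power of a lift is zero, so $h(M)\geq0$. In Sections~\ref{sec-glue}--\ref{sec-radius} we fix a lift $M$ and construct from it auto-equivalences, with almost no gain in entropy and almost no loss in spectral radius.

\subsection{Construction of the categories}\label{sec-glue}
Suppose that we are given a finite quiver without oriented cycles, a smooth proper category $\A$ and an endo-functor $K_\alpha$ of $\A$ for each arrow $\alpha$. By iterated gluing, one obtains a smooth proper category (see \cite[Section~3]{Orl2}). Its objects are collections of objects $E_v\in\A$, one for each vertex, with morphisms $K_\alpha E_v\to E_w$ for the arrows $\alpha:v\to w$. Its morphisms are described by the functorial exact triangle
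\begin{equation}\label{eq-glue}
\RHom(E,E')\to\bigoplus_v\RHom(E_v,E'_v)\to\bigoplus_{\alpha:v\to w}\RHom(K_\alpha E_v,E'_w).
\end{equation}
Placing an object at a single vertex is a fully faithful functor, and the images of these functors form a semi-orthogonal decomposition.

Let $\S$ be the Serre functor of $\D^b(X)$ and $m\geq1$. Consider the quiver with vertex set $\ZZ/4m$ and with an arrow from each even vertex to each of its two neighbors. Put $\A=\D^b(X)$, and set
\[
K_\alpha:=
\begin{cases}
\S^{-2}M&\text{if }\alpha\text{ is an arrow }4i\to4i+1,\\
\id&\text{otherwise}.
\end{cases}
\]
Denote the resulting category by $\C$, and the embedding at the vertex $v$ by $j_v:\D^b(X)\to\C$. The rotation of the quiver gives an auto-equivalence $R$ of $\C$ with $Rj_v\cong j_{v+4}$. By (\ref{eq-glue}), for an arrow $\alpha:v\to w$ we have
\begin{equation}\label{eq-j}
j_w^Lj_v\cong K_\alpha[1],\qquad j_v^Rj_w\cong K_\alpha^R[-1].
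\end{equation}
Both compositions vanish if $v\neq w$ and there is no arrow from $v$ to $w$.

We shall embed $\C$ into a smooth proper category $\T$ by two fully faithful functors $\iota^+,\iota^-:\C\to\T$ such that
\begin{equation}\label{eq-cycle}
\S_\T\iota^\pm\cong\iota^\mp[c]\quad\text{for some }c\in\ZZ.
\end{equation}
We do this in two ways. The first is geometric, and the second retains the rotation.

\begin{lem}\label{orbifold}
There exists $(\T,\iota^\pm)$ satisfying {\rm(\ref{eq-cycle})} with $\T=\D^b(\Y)$, where $\Y$ is a bundle of orbifold projective lines $\PP(1,2)$ over a smooth projective variety.
\end{lem}
\begin{pf}
By Orlov's theorem \cite[Theorem~4.15]{Orl2}, a proper gluing of admissible subcategories of smooth projective varieties is again such a subcategory. So $\C$ embeds fully faithfully into $\D^b(V)$ for a smooth projective variety $V$.

Let $\Y$ be the quotient stack of the complement of the zero section in the total space of $\omega_V\oplus\O_V$ by $\CC^*$, acting with weights $(1,2)$. It contains the open substack $[{\rm Tot}(\omega_V)/\mu_2]$, where $\mu_2$ acts on the fibers by the sign character ${\rm sgn}$. With the zero section $i:V\to{\rm Tot}(\omega_V)$, set
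\[
\iota^+E:=i_*E,\qquad\iota^-E:=i_*E\otimes{\rm sgn}.
\]
The Koszul resolution gives
\[
\RHom(i_*E,i_*E')\cong\RHom(E,E')\oplus\RHom(E,E'\otimes\omega_V)\otimes{\rm sgn}[-1].
\]
Taking $\mu_2$-invariants shows that $\iota^\pm$ are fully faithful. The canonical bundle of ${\rm Tot}(\omega_V)$ is equivariantly isomorphic to $\O\otimes{\rm sgn}$. Hence (\ref{eq-cycle}) holds with $c=\dim V+1$.
\qed
\end{pf}

\begin{lem}\label{symmetric}
There exist $(\T,\iota^\pm)$ satisfying {\rm(\ref{eq-cycle})} and an auto-equivalence $R_\T$ of $\T$ such that $R_\T\iota^\pm\cong\iota^\pm R$, $\N(R_\T)^m=\id$, and $R_\T G_\T\cong G_\T$ for a split-generator $G_\T$.
\end{lem}
\begin{pf}
Glue three copies of $\C$ along the arrows $0\to1$, $1\to2$ and $0\to2$, with the functors $\id$, $\id$ and $\S_\C^2$. Set
\[
\iota^+E:=(0,E,0),\qquad\iota^-E:=(\S_\C^{-1}E,0,\S_\C E),
\]
where the morphism along $0\to2$ in $\iota^-E$ is the identity. For $Y=(Y_0,Y_1,Y_2)\in\T$, set $Y_{01}:=\Cone(Y_0\to Y_1)$ and $Y_{12}:=\Cone(Y_1\to Y_2)$. The triangle (\ref{eq-glue}) gives
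\begin{align*}
\RHom(\iota^+E,Y)&\cong\RHom(E,Y_{12}[-1]),\\
\RHom(Y,\iota^-E)&\cong\RHom(Y_{12},\S_\C E),\\
\RHom(\iota^-E,Y)&\cong\RHom(\S_\C^{-1}E,Y_{01}[-1]),\\
\RHom(Y,\iota^+E)&\cong\RHom(Y_{01},E).
\end{align*}
The Serre duality in $\C$ yields (\ref{eq-cycle}) with $c=1$. Since $\iota^+$ is fully faithful, so is $\iota^-$.

The functor $R$ commutes with $\S_\C$, so applying it at each vertex defines $R_\T$. The category $\T$ has a semi-orthogonal decomposition into $12m$ copies of $\D^b(X)$, whose embeddings are permuted by $R_\T$ in cycles of length $m$. This gives $\N(R_\T)^m=\id$, and we take for $G_\T$ the direct sum of the $12m$ copies of $G$.
\qed
\end{pf}

\subsection{Spherical twists}
Let $(\T,\iota^\pm)$ satisfy (\ref{eq-cycle}). Set $\B:=\D^b(X)\oplus\D^b(X)$, and let $s$ be the involution exchanging the two summands. Endo-functors of $\D^b(X)$ act diagonally on $\B$. Define
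\[
\Theta_v:\B\to\T,\qquad\Theta_v(E,E'):=\iota^+j_vE\oplus\iota^-j_vE'.
\]
By (\ref{eq-cycle}), we have $\S_\T\Theta_v\cong\Theta_vs[c]$ and $(\iota^\mp)^R\iota^\pm\cong\S_\C[-c]$. Since $j_w^R\S_\C\cong\S j_w^L$, we obtain
\[
\Theta_w^R\Theta_v\cong j_w^Rj_v\oplus s\S j_w^Lj_v[-c].
\]
Together with (\ref{eq-j}), this gives
\begin{equation}\label{eq-Theta}
\Theta_w^R\Theta_v\cong
\begin{cases}
\id\oplus s\S[-c]&\text{if }w=v,\\
s\S K_\alpha[1-c]&\text{if there is an arrow }\alpha:v\to w,\\
K_\alpha^R[-1]&\text{if there is an arrow }\alpha:w\to v,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Set $P_v:=\Theta_{v+1}^R\Theta_v$. It depends only on $v$ modulo $4$, and
\begin{equation}\label{eq-P}
\begin{gathered}
P_0\cong s\S^{-1}M[1-c],\quad P_1\cong P_3\cong[-1],\quad P_2\cong s\S[1-c],\\
P_3P_2P_1P_0\cong M[-2c].
\end{gathered}
\end{equation}

\begin{lem}
The functor $T_v:=\Cone(\Theta_v\Theta_v^R\to\id)$ is an auto-equivalence of $\T$. Its inverse is $\Cone(\id\to\Theta_v\Theta_v^L)[-1]$.
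\end{lem}
\begin{pf}
By the criterion for spherical functors (\cite{Add,AL}, and \cite{Mea} for this form), it suffices to show that $C_v:=\Cone(\id\to\Theta_v^R\Theta_v)$ is an equivalence and that there is an isomorphism $\Theta_v^R\cong C_v\Theta_v^L$.

Since $\iota^\pm j_v$ are fully faithful, the unit is an isomorphism onto the first summand in (\ref{eq-Theta}). So $C_v\cong s\S[-c]$. Moreover,
\[
\Theta_v^R\cong\S(\S_\T\Theta_v)^L\cong\S(\Theta_vs[c])^L\cong C_v\Theta_v^L.
\]
\qed
\end{pf}

\begin{lem}\label{move}
Let $E\in\B$. If $\Hom(P_vE,P_vE)=\CC$ and $P_v^LP_vE\cong E$, then
\[
T_vT_{v+1}\Theta_vE\cong\Theta_{v+1}P_vE[1].
\]
\end{lem}
\begin{pf}
Set $E':=P_vE$, and note that $P_v^L\cong\Theta_v^L\Theta_{v+1}$. Each of $T_{v+1}\Theta_vE$ and $T_v^{-1}\Theta_{v+1}E'[1]$ is the cone of a morphism $\Theta_{v+1}E'\to\Theta_vE$. Both morphisms are adjoint to isomorphisms of non-zero objects, hence non-zero. Since
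\[
\Hom(\Theta_{v+1}E',\Theta_vE)\cong\Hom(E',E')=\CC,
\]
the two cones are isomorphic.
\qed
\end{pf}

For $\ell\geq1$, with indices read modulo $4m$, set
\begin{equation}
W_\ell:=(T_{\ell-1}T_\ell)\cdots(T_1T_2)(T_0T_1).
\end{equation}
Note that $W_{4m}^n=W_{4mn}$.

The functors $P_1,P_2,P_3$ and $s\S^{-1}$ are equivalences sending a skyscraper sheaf to a shift of a skyscraper sheaf at the same point, and $M$ is a lift of $f$. So, for each $n$ and general $x$, Lemma~\ref{move} can be applied $4n$ times, starting from $E=(\O_x,0)$. By (\ref{eq-P}), we get
\begin{equation}\label{eq-point}
W_{4n}\,\iota^+j_0(\O_x)\cong\iota^+j_{4n}(\O_{f^n(x)})[n(4-2c)].
\end{equation}
Setting $\iota:=\iota^+j_0$, we have proved the following
\begin{prop}\label{reg}
The triple $(\T,\iota,W_{4m}[m(2c-4)])$ is a categorical regularization of $f^m$. If $\T$ is as in Lemma~\ref{symmetric}, then $(\T,\iota,R_\T^{-1}W_4[2c-4])$ is a categorical regularization of $f$.
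\end{prop}

\subsection{Upper bound for the entropy}
Number the $2\ell$ twists in $W_\ell$ by $t=0,\dots,2\ell-1$ in the order in which they are applied. The $t$-th one is $T_{v(t)}$, where
\[
v(2i):=i+1,\qquad v(2i+1):=i.
\]
A {\it path} is a non-empty sequence $0\leq t_1<\dots<t_r<2\ell$ such that $v(t_{i+1})-v(t_i)\equiv0,\pm1\pmod{4m}$ for all $i$. A step $t<t'$ of a path is called {\it regular} if $t'=t+2$. It is called {\it long} if $|v(t')-v(t)|>1$ as integers, and {\it short} if it is neither regular nor long.

\begin{lem}\label{steps}
A regular step satisfies $v(t')=v(t)+1$. A short step goes from an even $t$ to an odd $t'$. A long step satisfies $t'-t\geq3m$.
\end{lem}
\begin{pf}
The difference $v(t')-v(t)$ equals $(t'-t)/2$ if $t$ and $t'$ have the same parity. It equals $(t'-t+3)/2\geq2$ from odd to even, and $(t'-t-3)/2\geq-1$ from even to odd. This gives the first two statements. For a long step, we get $v(t')-v(t)\geq4m-1$, and hence $t'-t\geq8m-5\geq3m$.
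\qed
\end{pf}

\begin{prop}\label{upper}
For each $\varepsilon>0$, all sufficiently large $m$ and any $(\T,\iota^\pm)$ satisfying {\rm(\ref{eq-cycle})}, we have
\begin{equation}
\limsup_{n\to\infty}\frac1n\log\|W_{4n}\|\leq h(M)+\varepsilon.
\end{equation}
\end{prop}
\begin{pf}
Let $n\geq m\geq2$ and $\ell=4n$. By the triangles $\id\to T_v\to\Theta_v\Theta_v^R[1]$ and (\ref{eq-Theta}), the functor $W_{4n}$ is an iterated extension of $\id$ and of shifts of
\begin{equation}\label{eq-term}
\Theta_{v_r}\circ(\Theta_{v_r}^R\Theta_{v_{r-1}})\cdots(\Theta_{v_2}^R\Theta_{v_1})\circ\Theta_{v_1}^R,\qquad v_i:=v(t_i),
\end{equation}
with one term for each path.

We first count the paths. By Lemma~\ref{steps}, a path has at most $3n/m$ long steps, and there is a long step between any two short steps. Cut the path at its long and short steps. It splits into {\it runs} having only regular steps, and the number of runs is at most $6n/m+2\leq8n/m$. The path is determined by the set of first elements and the set of last elements of its runs. Hence the number of paths is at most
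\[
\Bigl(\sum_{i\leq8n/m}\binom{8n}{i}\Bigr)^2\leq e^{16n\gamma(1/m)},
\]
where $\gamma(y):=-y\log y-(1-y)\log(1-y)$.

We next estimate each term. A run contributes to (\ref{eq-term}) a composition of consecutive functors $P_v$. By (\ref{eq-P}), this is a shift of $P'M^aP''$, where $P'$ and $P''$ are compositions of at most three of the $P_v$. Such a run occupies an interval of length at least $8a$ in $[0,8n)$. So the exponents $a$ of all the runs of a path sum to at most $n$.

The norms $\|M^a\|$ are bounded by a constant multiple of $e^{a(h(M)+\varepsilon/2)}$. Up to shifts of direct summands, the functors in (\ref{eq-Theta}) belong to a finite list depending only on $M$. As $h(M)\geq0$, the norm of (\ref{eq-term}) is therefore at most
\[
C'\,C^{8n/m}e^{n(h(M)+\varepsilon/2)}.
\]
Here $C\geq1$ depends only on $M$ and $\varepsilon$, and $C':=\max_{v,w}\|\Theta_v\|\,\|\Theta_w^R\|$ does not depend on $n$. Consequently,
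\[
\limsup_{n\to\infty}\frac1n\log\|W_{4n}\|\leq h(M)+\frac\varepsilon2+\frac{8\log C}{m}+16\gamma(1/m),
\]
and the last two terms tend to $0$ as $m\to\infty$.
\qed
\end{pf}

\subsection{Lower bound for the spectral radius}\label{sec-radius}
\begin{prop}\label{radius}
For each $\varepsilon>0$, there are infinitely many $m$ such that, for any $(\T,\iota^\pm)$ satisfying {\rm(\ref{eq-cycle})},
\begin{equation}
\frac1m\log\rho(\N(W_{4m}))\geq\log\rho(\N(M))-\varepsilon.
\end{equation}
\end{prop}
\begin{pf}
Set $\Lambda:=\bigoplus_{v\in\ZZ/4m}\N(\B)_\CC$, and define $\theta:\Lambda\to\N(\T)_\CC$ by $\theta(y):=\sum_v\N(\Theta_v)y_v$. Let $e_v(y)\in\Lambda$ be the vector whose $v$-th coordinate is
\[
\N(\Theta_v^R)\theta(y)=\sum_w\N(\Theta_v^R\Theta_w)y_w
\]
and whose other coordinates are zero. Then $\tau_v:=\id-e_v$ satisfies $\theta\tau_v=\N(T_v)\theta$, and it is the identity on $\ker\theta$.

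Let $\omega_\ell$ be obtained from the word $W_\ell$ by replacing each $T_v$ with $\tau_v$. Every eigenvalue of $\omega_{4m}$ other than $1$ is an eigenvalue of $\N(W_{4m})$. Also $\rho(\N(W_{4m}))\geq1$, since $\N(W_{4m})$ is an automorphism of a non-zero lattice. Hence $\rho(\N(W_{4m}))\geq\rho(\omega_{4m})$.

Let $\sigma$ be the rotation of $\Lambda$ given by $(\sigma y)_{v+4}=y_v$, and set $\varphi:=\sigma^{-1}\omega_4$. By (\ref{eq-Theta}), we have $\sigma\tau_v\sigma^{-1}=\tau_{v+4}$. So $\varphi^n=\sigma^{-n}\omega_{4n}$, and in particular $\varphi^m=\omega_{4m}$. It remains to bound $\rho(\varphi)$ from below. We claim that
\begin{equation}\label{eq-trace}
\tr\varphi^n=4\tr\N(M)^n\quad\text{if }m=3n+1.
\end{equation}

Set $\ell=4n$. The left hand side is the sum over $v$ of the traces of the blocks of $\omega_\ell$ from the coordinate $v$ to the coordinate $v+\ell$. The map $\omega_\ell-\id$ depends only on the coordinates $-1,\dots,\ell+1$ and takes values in the coordinates $0,\dots,\ell$. Since $2\ell+1<4m$, only $v=0$ and $v=-1$ contribute.

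Expand the product of the maps $\id-e_{v(t)}$. Each of the two blocks becomes a sum over the paths with $|v(t_1)-v|\leq1$ and $v(t_r)=v+\ell$. These paths have no long steps, since $\ell<4m-1$.
\begin{itemize}
\item For $v=0$, the element $t_r=2\ell-2$ is even. By Lemma~\ref{steps}, all steps are regular, and the path is $0,2,\dots,2\ell-2$. The block is $\N(P_{\ell-1}\cdots P_0)$.
\item For $v=-1$, the element $t_1=1$ is odd. Again all steps are regular, and the path is $1,3,\dots,2\ell-1$. The block is $\N(P_{\ell-2}\cdots P_{-1})$.
\end{itemize}
The signs are $(-1)^\ell=1$. By (\ref{eq-P}) and the cyclic invariance of the trace, each block has trace $2\tr\N(M)^n$, where the factor $2$ comes from the two summands of $\B$. This proves (\ref{eq-trace}).

For $m=3n+1$, we obtain
\[
4m\dim\N(\B)_\CC\cdot\rho(\varphi)^n\geq4\,|\tr\N(M)^n|.
\]
The statement follows from $\limsup_n|\tr\N(M)^n|^{1/n}=\rho(\N(M))$.
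\qed
\end{pf}

\subsection{Proof of Theorem~\ref{main2} in arbitrary dimension}
For (1), take $M=\Phi_f$ and $m=1$, and apply Lemma~\ref{orbifold} and Proposition~\ref{reg}.

For (2), the functor $\iota^RF^n\iota$ sends $\O_x$ to $\O_{f^n(x)}$ for general $x$. By Proposition~\ref{lower},
\[
\deg_j(f^n)\leq C\|\iota^R\|\,\|F^n\|\,\|\iota\|
\]
for all $j$ and $n$. Hence $h(F)\geq\log\lambda(f)$, and $h(F)\geq h_{\rm top}(f)$ by Theorem~\ref{DS}.

We turn to (3). The middle inequality of (\ref{eq-main}) is Theorem~\ref{KST}.
\begin{lem}\label{goodlift}
For all sufficiently large $l$, there exists a lift $M$ of $f^l$ with $h(M)\leq l(\log\lambda(f)+\varepsilon/2)$. If $\lambda(f)>1$, it can be chosen so that also $\log\rho(\N(M))\geq l(\log\lambda(f)-\varepsilon/2)$.
\end{lem}
\begin{pf}
By Theorem~\ref{main1} and $h(M)\leq\log\|M\|$, the first inequality holds for $M=\Phi_{f^l}$.

Suppose that $\lambda(f)>1$. As $\lambda_0(f)=\lambda_d(f)=1$, we have $\lambda(f)=\lambda_j(f)$ for some $0<j<d$. Define an endo-functor of $\D^b(X)$ by
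\[
\beta(E):={\rm R}\Gamma(X,E\otimes^{\rm L}\O_{D'_j})\otimes\O_{D_j}.
\]
Since $D_j$ and $D_j'$ are proper closed subsets, both $\beta$ and $\beta^L$ annihilate $\O_x$ for general $x$. So $\Phi_{f^l}\circ(\id\oplus\beta)$ is also a lift of $f^l$. It satisfies the first inequality for large $l$, because $\beta$ does not depend on $l$.

By (\ref{eq-deg}), we have $\tr\N(\Phi_{f^l}\beta)=\deg_j(f^l)$. Hence one of these two lifts satisfies
\[
{\rm rk}\,\N(\D^b(X))\cdot\rho(\N(M))\geq|\tr\N(M)|\geq\tfrac12\deg_j(f^l).
\]
This gives the second inequality for large $l$.
\qed
\end{pf}
Apply the construction to $f^l$ and this lift $M$, with $\T$ as in Lemma~\ref{orbifold}. Choose $m$ for which Propositions~\ref{upper} and~\ref{radius} both hold with $\varepsilon/2$ in place of $\varepsilon$. By Proposition~\ref{reg}, a shift $F$ of $W_{4m}$ is an orbifold regularization of $f^k$, where $k:=lm$. Since $W_{4m}^n=W_{4mn}$, we have
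\[
h(F)\leq m(h(M)+\varepsilon/2),\qquad\log\rho(\N(F))\geq m(\log\rho(\N(M))-\varepsilon/2).
\]
Together with Lemma~\ref{goodlift}, this gives (\ref{eq-main}). If $\lambda(f)=1$, its first inequality follows instead from $\rho(\N(F))\geq1$.
\qed

\subsection{Proof of Theorem~\ref{main2} for surfaces}
It remains to prove (4). Denote by $I(f)$ the finite set of indeterminacy points of $f$. By Diller--Favre \cite[Theorems~0.1 and~1.14]{DF}, there is a composition of point blow-ups $\pi:X'\to X$ such that $f':=\pi^{-1}f\pi$ is algebraically stable. This means that the forward orbit of $I(f'^{-1})$ never meets $I(f')$.

If $(\T,\iota,F)$ is a categorical regularization of $f'$, then $(\T,\iota\circ{\rm L}\pi^*,F)$ is one of $f$. As $\lambda(f')=\lambda(f)$, we may assume that $f$ is algebraically stable. Then $I(f^{-1})\cap I(f^n)=\emptyset$ for all $n\geq1$.
\begin{lem}\label{stable}
We have $\Phi_f^n\cong\Phi_{f^n}$ for $n\geq1$. Moreover, $h(\Phi_f)=\log\lambda(f)$ and $\rho(\N(\Phi_f))\geq\lambda(f)$.
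\end{lem}
\begin{pf}
Choose resolutions $(\Gamma,p,q)$ of $f$ and $(\Gamma',p',q')$ of $f^n$ such that $q$ is an isomorphism over $X\setminus I(f^{-1})$ and $p'$ is an isomorphism over $X\setminus I(f^n)$. These two open sets cover $X$. Hence the fiber product of $q$ and $p'$ is a smooth resolution of $f^{n+1}$, and base change holds for it. This gives $\Phi_{f^n}\Phi_f\cong\Phi_{f^{n+1}}$, and the first statement follows by induction.

Theorem~\ref{main1} now yields $h(\Phi_f)=\log\lambda(f)$. By (\ref{eq-deg}), $\deg_j(f^n)$ is a fixed matrix coefficient of $\N(\Phi_f)^n$. This gives the last inequality.
\qed
\end{pf}
Take $M=\Phi_f$, an integer $m$ for which Propositions~\ref{upper} and~\ref{radius} both hold, and $\T$ as in Lemma~\ref{symmetric}. By Proposition~\ref{reg}, a shift $F$ of $R_\T^{-1}W_4$ is a categorical regularization of $f$.

Since $R_\T T_vR_\T^{-1}\cong T_{v+4}$, the functor $F^n$ is a shift of $R_\T^{-n}W_{4n}$. We have $\|R_\T^{-n}\|=1$ with respect to $G_\T$, and $\N(R_\T)^m=\id$. Therefore, by Lemma~\ref{stable},
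\begin{gather*}
h(F)\leq h(\Phi_f)+\varepsilon=\log\lambda(f)+\varepsilon,\\
\log\rho(\N(F))=\frac1m\log\rho(\N(W_{4m}))\geq\log\lambda(f)-\varepsilon.
\end{gather*}
With Theorem~\ref{KST}, this completes the proof of Theorem~\ref{main2}.
\qed

\end{document}
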